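\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf\large A short proof of Hopf bifurcation for a delayed reaction-diffusion-advection population model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Lou and Wei on stability and Hopf bifurcation for a delayed logistic equation with diffusion and advection. Near the principal eigenvalue, the eigenvalue problem in the closed right half-plane is equivalent to one scalar equation. In logarithmic form, this equation involves a function whose derivative has positive real part. That single inequality gives the number of unstable eigenvalues for every delay, their simplicity, and the transversality condition. The same reduction gives the direction of all the bifurcations and covers the no-flux boundary condition.
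\end{abstract}

\section{Introduction}

A delay in the growth term of a diffusive population model can destabilize a steady state and create periodic oscillations. When the steady state and the coefficients are constant, the characteristic equation splits into scalar equations, one for each spatial mode; see \cite{Faria,Wu,Yoshida}. Under a Dirichlet condition a positive steady state is never constant, and this splitting is lost. The basic result in that situation is due to Busenberg and Huang \cite{BH}. They showed that the small positive steady state of
\[
u_t=d\Delta u+\la u\,[1-u(x,t-\tau)],\qquad u|_{\partial\Om}=0,
\]
loses its stability through a Hopf bifurcation as $\tau$ grows. Their method was extended to general growth rates in \cite{SWS} and to nonlocal delays in \cite{CS}. Guo and Ma \cite{GM} gave a treatment by Lyapunov--Schmidt reduction.

Chen, Lou and Wei \cite{CLW} considered a population that also moves along the gradient of its growth rate $m(x)$, as in \cite{BC}:
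\begin{equation}\label{orig}
u_t=\nabla\cdot[d\nabla u-au\nabla m]+u\,[m(x)-u(x,t-r)],\qquad u|_{\partial\Om}=0.
\end{equation}
Here $d>0$, and $\Om\subset\mathbb R^N$, $1\le N\le3$, is a smooth bounded domain. Put $\la=1/d$, $\alpha=a/d$, $\tau=dr$ and $v=e^{-\alpha m}u$, and multiply the time variable by $d$. With $\cL v=e^{-\alpha m}\nabla\cdot(e^{\alpha m}\nabla v)$, Eq.~\eqref{orig} becomes
\begin{equation}\label{model}
\begin{cases}
v_t=\cL v+\la v\,[m(x)-e^{\alpha m(x)}v(x,t-\tau)],&x\in\Om,\ t>0,\\
v=0,&x\in\partial\Om,\ t>0.
\end{cases}
\end{equation}
We fix $\alpha\in\mathbb R$ and assume
\begin{enumerate}
\item[$\mathbf{(A_1)}$] $m\in C^2(\overline\Om)$ and $\max_{\overline\Om}m>0$.
\end{enumerate}
Then the Dirichlet problem $-\cL v=\la mv$ has a unique positive eigenvalue $\la_*$ with a positive eigenfunction $\phi_*$, and \eqref{model} has a unique positive steady state $u_\la$ for every $\la>\la_*$ \cite{BC,CC}. The main theorem of \cite{CLW} concerns $\la$ slightly larger than $\la_*$. It provides delays $\tau_0<\tau_1<\cdots$ such that $u_\la$ is stable for $\tau<\tau_0$, is unstable for $\tau>\tau_0$, and undergoes a Hopf bifurcation at each $\tau_n$. For other advection terms and growth rates, see \cite{CWZ,LC,SRZ}.

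The proof in \cite{CLW} follows the scheme of \cite{BH}, which is still used in recent work such as \cite{SRZ}. One expands $u_\la$ in $\la-\la_*$, finds an imaginary eigenvalue by applying the implicit function theorem to a system in four unknowns, and excludes other imaginary eigenvalues by compactness. Simplicity and transversality are checked by two further limits, and the unstable eigenvalues are counted by continuity in $\tau$.

We replace these steps by one inequality. Treating $z=e^{-\mu\tau}$ as an independent variable, we reduce the eigenvalue problem in $\re\mu\ge0$ to
\[
\mu+e^{-\mu\tau}g(e^{-\mu\tau})=0,
\]
where $g$ is holomorphic, nearly constant, and independent of $\tau$. In terms of $w=\mu\tau$, the logarithm of this equation is $F(w)=\log\tau+(2n+1)\pi i$, and $\re F'\ge\frac12$. All the spectral information follows from this bound. The argument needs no expansion of $u_\la$. It works under an explicit spectral gap condition, and for all $n$ at once.

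The ingredients are classical. Lemma~\ref{reduce} is analytic perturbation theory \cite{Kato}, combined with a spectral gap estimate of the kind used in \cite{BH,CLW}. Lou and Xin \cite{LX} also use a spectral gap and a scalar equation, for a nonlocal model without delay. Treating the exponential as a separate variable is common for equations with large delay \cite{LWY}. For constant $g$, our equation is the logarithmic form of the equation for the Lambert function \cite{Lambert}. Averaging $F'$ along a segment is the Noshiro--Warschawski argument \cite{Duren}.

Section~2 proves the main theorem. Section~3, which is not needed for it, determines the direction of the bifurcations. Section~4 treats the no-flux problem. We write $d\rho=e^{\alpha m}dx$, $X=H^2(\Om)\cap H^1_0(\Om)$ and $Y=L^2(\Om,d\rho)$, with complex scalars. The inner product of $Y$ is $\langle f,h\rangle=\int_\Om\bar fh\,d\rho$, and its norm is $\|\cdot\|$. We normalize $\|\phi_*\|=1$. The operator $\cL$ with domain $X$ is self-adjoint in $Y$ and has compact resolvent, and $X$ embeds compactly in $C(\overline\Om)$.

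\section{Stability and Hopf bifurcation}

We begin with the steady state. For $\la>\la_*$, put
\[
b=\la e^{\alpha m}u_\la,\qquad A=-\cL-\la m+b,\qquad \phi=\frac{u_\la}{\|u_\la\|},\qquad \beta=\langle\phi,b\phi\rangle>0.
\]
The steady state equation says that $A\phi=0$. Since $\phi>0$, zero is the lowest eigenvalue of the self-adjoint operator $A$, and it is simple. Let $\gamma>0$ be the next eigenvalue, and set
\[
\delta=6\|b\|_\infty/\gamma .
\]

\begin{lemma}\label{small}
As $\la\downarrow\la_*$, $\|b\|_\infty\to0$ and $\gamma$ has a positive limit. Hence $\delta\to0$.
\end{lemma}

\begin{proof}
Let $M=\max_{\overline\Om}(me^{-\alpha m})$. Testing $Au_\la=0$ with $(u_\la-M)^+$ gives $u_\la\le M$. So for $\la$ near $\la_*$ the functions $u_\la$ are bounded in $X$, and hence precompact in $C(\overline\Om)$. Testing with $\phi_*$ gives
\begin{equation}\label{test}
\la\int_\Om e^{\alpha m}u_\la^2\phi_*\,d\rho=(\la-\la_*)\int_\Om mu_\la\phi_*\,d\rho .
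\end{equation}
Thus $0$ is the only limit point of $u_\la$, and $\|b\|_\infty\to0$. By the min-max principle, $\gamma$ tends to the second eigenvalue of $-\cL-\la_*m$. This eigenvalue is positive, because $\phi_*>0$ is a null function of that operator.
\end{proof}

\emph{In the rest of this section we assume only that $\delta\le\frac12$.} With $v=u_\la+U$, Eq.~\eqref{model} reads
\begin{equation}\label{U}
U_t+AU+bU(t-\tau)=-\la e^{\alpha m}U(t)U(t-\tau).
\end{equation}
We take $C([-\tau,0],C_0(\overline\Om))$ as phase space. The linear part has the generator $\cA_\tau\Psi=\dot\Psi$, whose domain is given by the condition $\dot\Psi(0)=-A\Psi(0)-b\Psi(-\tau)$. The spectrum of $\cA_\tau$ consists of eigenvalues \cite{Wu}. The eigenfunctions for $\mu$ are $e^{\mu s}\psi$, where $0\ne\psi\in X$ and
\[
T(\mu)\psi:=(\mu+A+e^{-\mu\tau}b)\psi=0 .
\]
This leads us to the operators $A+zb$.

\begin{lemma}\label{reduce}
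For $|z|<3$, the operator $A+zb$ has exactly one eigenvalue $\kappa(z)$ with real part less than $\gamma/2$. It is algebraically simple and has an eigenfunction $\psi_z$ with $\langle\phi,\psi_z\rangle=1$. Moreover $\kappa(z)=zg(z)$, where $g$ and $\psi_z\in X$ are holomorphic in $z$, and
\begin{equation}\label{est}
\|\psi_z-\phi\|\le\delta,\qquad \Big|\frac{g(z)}\beta-1\Big|\le\delta,\qquad \Big|\frac{g'(z)}{g(z)}\Big|\le\delta\qquad\text{for }|z|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|zb\|_\infty\le\gamma/4$, and $A$ is self-adjoint. By a Neumann series, the spectrum of $A+zb$ lies within $\gamma/4$ of $\{0\}\cup[\gamma,\infty)$. The Riesz projection for the circle of radius $\gamma/2$ about $0$ is therefore holomorphic in $z$, and it has rank one, as it does at $z=0$ \cite[Ch.~VII, \S1.3]{Kato}. This gives the simple eigenvalue $\kappa=\kappa(z)$, with $|\kappa|\le\gamma/4$, and locally a holomorphic eigenfunction.

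Write this eigenfunction as $c\phi+\eta$ with $\eta\perp\phi$. Pairing its equation with $\eta$ gives
\[
\tfrac\gamma2\|\eta\|^2\le\re\langle\eta,(A+zb-\kappa)\eta\rangle\le3|c|\,\|b\phi\|\,\|\eta\| .
\]
So $c\ne0$. We normalize $c=1$, and then $\|\eta\|\le6\|b\phi\|/\gamma\le\delta$. Pairing with $\phi$ gives $\kappa=zg(z)$, where $g(z)=\beta+\langle b\phi,\eta\rangle$. Since $\|b\phi\|^2\le\|b\|_\infty\beta$, we get $|g-\beta|\le\delta\beta$ for all $|z|<3$. For $|z|\le1$, Cauchy's estimate gives $|g'|\le\delta\beta/2$, while $|g|\ge\beta/2$.
\end{proof}

If $\re\mu\ge0$, then $|e^{-\mu\tau}|\le1$ and $\re(-\mu)<\gamma/2$. Hence such a $\mu$ is an eigenvalue of $\cA_\tau$ if and only if
\begin{equation}\label{char}
\chi(\mu,\tau):=\mu+\kappa(e^{-\mu\tau})=0 .
\end{equation}
Zeros of $\chi$ slightly to the left of the imaginary axis are eigenvalues as well.

By \eqref{est}, $|\arg g|\le\pi/6$ on the closed unit disc. The intermediate value theorem gives $\theta_0\in[\pi/3,2\pi/3]$ with $\theta_0=\pi/2+\arg g(e^{-i\theta_0})$. Define
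\begin{equation}\label{taun}
\nu=|g(e^{-i\theta_0})|,\qquad\theta_n=\theta_0+2n\pi,\qquad\tau_n=\theta_n/\nu,\qquad n=0,1,2,\dots
\end{equation}

\begin{theorem}\label{roots}
For each $n\ge0$ there is a smooth branch of eigenvalues $\mu_n(\tau)$, defined on a neighborhood of $[\tau_n,\infty)$, such that
\[
\mu_n(\tau_n)=i\nu,\qquad\re\mu_n'(\tau_n)>0,\qquad\re\mu_n(\tau)>0\ \text{ for }\tau>\tau_n .
\]
For every $\tau\ge0$, the eigenvalues of $\cA_\tau$ in $\re\mu\ge0$ are exactly the numbers $\mu_n(\tau)$ and $\overline{\mu_n(\tau)}$ with $\tau_n\le\tau$. These numbers are pairwise distinct.
\end{theorem}

\begin{proof}
Since $\re g(1)>0$, Eq.~\eqref{char} has no root in $\re\mu\ge0$ when $\tau=0$, and $\mu=0$ is never a root. Let $\tau>0$. The spectrum is symmetric about the real axis, so it suffices to find the roots for which $w=\mu\tau$ lies in the convex set
\[
Q=\{w\ne0:\ \re w\ge0,\ \im w\ge0\}.
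\]
Eq.~\eqref{char} says that $we^w/g(e^{-w})=-\tau$. Using principal logarithms, define near $Q$ the holomorphic function
\[
F(w)=w+\log w-\log g(e^{-w}).
\]
On $Q$ we have $-\pi/6\le\im F(w)\le\im w+2\pi/3$. So \eqref{char} holds if and only if
\begin{equation}\label{En}
F(w)=\log\tau+(2n+1)\pi i
\end{equation}
for some $n\ge0$, and then $\im w\ge\pi/3$. By \eqref{taun}, the pair $(w,\tau)=(i\theta_n,\tau_n)$ solves \eqref{En}. The key inequality follows from \eqref{est}: on $Q$, with $z=e^{-w}$,
\begin{equation}\label{key}
\re F'(w)=\re\Big(1+\frac1w+\frac{zg'(z)}{g(z)}\Big)\ge\frac12 .
\end{equation}

Fix $n$, and let $(w,\tau)$ and $(\tilde w,\tilde\tau)$ solve \eqref{En} with $w,\tilde w\in Q$. Subtracting the two equations gives
\[
w-\tilde w=\frac{\log(\tau/\tilde\tau)}{J},\qquad J=\int_0^1F'\big(\tilde w+s(w-\tilde w)\big)\,ds,\qquad\re J\ge\frac12 .
\]
So for each $\tau$ there is at most one solution, and $\re(w-\tilde w)$ has the sign of $\tau-\tilde\tau$. Taking $(\tilde w,\tilde\tau)=(i\theta_n,\tau_n)$ shows that there is no solution in $Q$ when $\tau<\tau_n$.

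To obtain the solution for $\tau\ge\tau_n$, solve the differential equation
\[
\tau w'(\tau)=1/F'(w(\tau)),\qquad w(\tau_n)=i\theta_n ,
\]
which preserves \eqref{En}. As long as $w\in Q$, we have $\re w'>0$, $|\tau w'|\le2$ and $\im w\ge\pi/3$. Hence $w$ exists and stays in $Q$ for all $\tau\ge\tau_n$, and $\re w>0$ for $\tau>\tau_n$. Put $\mu_n(\tau)=w(\tau)/\tau$. Since $w(\tau_n)$ is imaginary, $\re\mu_n'(\tau_n)=\re w'(\tau_n)/\tau_n>0$. Finally, the $\mu_n(\tau)$ are not real, and they are distinct because different $n$ give different values of $F$.
\end{proof}

\begin{theorem}\label{simple}
The eigenvalues of $\cA_\tau$ in $\re\mu\ge0$ are algebraically simple.
\end{theorem}

\begin{proof}
Let $\mu$ be such an eigenvalue, with $\im\mu>0$, and put $w=\mu\tau$ and $z=e^{-w}$. Since $w=-\tau zg(z)$, inequality \eqref{key} gives
\begin{equation}\label{chimu}
\chi_\mu(\mu,\tau)=1-\tau z\kappa'(z)=wF'(w)\ne0 .
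\end{equation}
By Lemma~\ref{reduce}, the kernel of $T(\mu)=A+zb-\kappa(z)$ is spanned by $\psi_z$, and $\psi_z$ is not in the range of $T(\mu)$.

A solution of $(\cA_\tau-\mu)\Psi=e^{\mu s}\psi_z$ must have the form $\Psi=e^{\mu s}(y+s\psi_z)$. The domain condition then reads $T(\mu)y+T'(\mu)\psi_z=0$, so $T'(\mu)\psi_z$ is in the range of $T(\mu)$. Differentiating the identity $T(\mu)\psi_{e^{-\mu\tau}}=\chi(\mu,\tau)\psi_{e^{-\mu\tau}}$ at the root shows that $\chi_\mu\psi_z-T'(\mu)\psi_z$ is in that range too. By \eqref{chimu}, so is $\psi_z$, a contradiction.
\end{proof}

To pass to the nonlinear equation we use, as \cite{CLW} does, two general theorems on partial functional differential equations. See \cite{Wu}, and also \cite{FHW,HKW,Yoshida}. For \eqref{U} they read as follows.
\begin{enumerate}
\item[(S)] The zero solution is locally asymptotically stable if all eigenvalues of $\cA_\tau$ have negative real part. It is unstable if some eigenvalue has positive real part.
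\item[(H)] Suppose that at $\tau=\hat\tau>0$ the only eigenvalues on the imaginary axis are an algebraically simple pair $\pm i\nu\ne0$. Let $e^{i\nu s}\psi$ be an eigenfunction, and suppose that the eigenvalue continuing $i\nu$ satisfies $\re\mu'(\hat\tau)>0$. Then a Hopf bifurcation occurs: for small $\epsilon>0$ there are solutions of period $2\pi/\omega$ with
\[
U=\epsilon(\psi e^{i\omega t}+\bar\psi e^{-i\omega t})+O(\epsilon^2),\quad\omega=\nu+O(\epsilon^2),\quad\tau=\hat\tau+\sigma\epsilon^2+o(\epsilon^2),
\]
where $\sigma\in\mathbb R$ and the first expansion is uniform in $(x,t)$. The bifurcation is called forward if $\sigma>0$. If it is forward and $\cA_{\hat\tau}$ has no eigenvalue with positive real part, these solutions are orbitally asymptotically stable.
\end{enumerate}

\begin{theorem}\label{main}
Assume $\mathbf{(A_1)}$. There is $\tilde\la^*>\la_*$ such that the following hold for every $\la\in(\la_*,\tilde\la^*]$, with $\tau_n$ given by \eqref{taun}.
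\begin{enumerate}
\item[(i)] The steady state $u_\la$ of \eqref{model} is locally asymptotically stable for $0\le\tau<\tau_0$ and unstable for $\tau>\tau_0$.
\item[(ii)] For $\tau\in(\tau_n,\tau_{n+1}]$, exactly $2(n+1)$ eigenvalues of $\cA_\tau$ have positive real part.
\item[(iii)] A Hopf bifurcation from $u_\la$ occurs at each $\tau_n$, $n=0,1,2,\dots$, and these are the only delays at which $\cA_\tau$ has an eigenvalue on the imaginary axis.
\end{enumerate}
More generally, (i)--(iii) hold for every $\la>\la_*$ with $12\|b\|_\infty\le\gamma$.
\end{theorem}

\begin{proof}
The last condition is $\delta\le\frac12$, and by Lemma~\ref{small} it holds on some interval $(\la_*,\tilde\la^*]$. Theorems~\ref{roots} and~\ref{simple} give (ii) and the last assertion of (iii). They also verify the hypotheses of (S) for (i), and those of (H) at each $\tau_n$.
\end{proof}

\section{The direction of the Hopf bifurcation}

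We find the sign of the coefficient $\sigma=\sigma_n$ in (H) at $\hat\tau=\tau_n$ by comparing Fourier coefficients. This is the Poincar\'e--Lindstedt method. In the limit $\la\downarrow\la_*$ the calculation becomes the classical one for Wright's equation \cite{CM}.

Put $p=e^{\alpha m}/\int_\Om e^{\alpha m}\phi^3d\rho$, so that $b=\beta p\phi$ and $\int_\Om p\phi^3d\rho=1$. With $U=\|u_\la\|y$, Eq.~\eqref{U} becomes
\begin{equation}\label{y}
y_t+Ay+by(t-\tau)=-\beta p\,y(t)y(t-\tau).
\end{equation}
After rescaling $\epsilon$, the expansions in (H) hold for $y$. In this section $z=e^{-i\theta_0}$ and $\psi=\psi_z$. Since $0$ and $2i\nu$ are not eigenvalues of $\cA_{\tau_n}$, there are unique $W_0,W_2\in X$ with
\begin{equation}\label{W}
(A+b)W_0=-\beta p(z+\bar z)|\psi|^2,\qquad(2i\nu+A+z^2b)W_2=-\beta pz\psi^2 .
\end{equation}
Define
\[
G=(1+z)\psi W_0+(z^2+\bar z)\bar\psi W_2,\qquad
\Gamma=\frac{\int_\Om p\psi G\,d\rho}{\int_\Om\psi^2d\rho},\qquad
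D_n=i\theta_nF'(i\theta_n).
\]
The denominator is nonzero, since $|\int_\Om\psi^2d\rho-1|\le\delta^2$ by \eqref{est}. Note that $\Gamma$ does not depend on $n$.

\begin{lemma}\label{dir}
For every $n\ge0$, $\ \sigma_n\re\mu_n'(\tau_n)=\beta\re(\Gamma/D_n)$.
\end{lemma}

\begin{proof}
Let $y_k$ and $R_k$ be the coefficients of $e^{ik\omega t}$ in $y(t)$ and in $y(t)y(t-\tau)$. With $\zeta=e^{-i\omega\tau}=z+O(\epsilon^2)$, Eq.~\eqref{y} gives
\begin{equation}\label{modes}
(ik\omega+A+\zeta^kb)y_k=-\beta pR_k .
\end{equation}
By (H), $R_0=\epsilon^2(z+\bar z)|\psi|^2+O(\epsilon^3)$ and $R_2=\epsilon^2z\psi^2+O(\epsilon^3)$. Hence $y_k=\epsilon^2W_k+O(\epsilon^3)$ for $k=0,2$. The $O(\epsilon^2)$ remainder in (H) meets the leading term in $R_1$ only through these two modes, so $R_1=\epsilon^3G+O(\epsilon^4)$.

Multiply \eqref{modes} for $k=1$ by $\psi_\zeta$, without conjugation, and integrate against $d\rho$. The operator $A+\zeta b$ is symmetric for this bilinear pairing, and $y_1=\epsilon\psi+O(\epsilon^2)$. Therefore
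\[
\chi(i\omega,\tau)=-\beta\Gamma\epsilon^2+O(\epsilon^3).
\]
On the other hand, $\chi(\mu_n(\tau),\tau)=0$ and \eqref{chimu} give $\chi(i\omega,\tau)=(D_n+o(1))(i\omega-\mu_n(\tau))$. Thus $\re\mu_n(\tau)=\beta\re(\Gamma/D_n)\epsilon^2+o(\epsilon^2)$. Now insert $\tau=\tau_n+\sigma_n\epsilon^2+o(\epsilon^2)$.
\end{proof}

The next limit corresponds to the estimates of the second-order terms in \cite{CLW,CS}.

\begin{lemma}\label{limit}
As $\la\downarrow\la_*$, $\ \Gamma\to(-1+3i)/5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{small} and \eqref{est}, we have $\beta\to0$, $z\to-i$, $\nu/\beta\to1$ and $\|\psi-\phi\|\to0$. By their equations, $\phi$ and $\psi$ are bounded in $X$, and hence uniformly. The function $p$ is uniformly bounded, because $\int_\Om\phi^3d\rho\ge\rho(\Om)^{-1/2}$ by H\"older's inequality.

Write \eqref{W} as $(ik\nu+A+z^kb)W_k=\beta f_k$ for $k=0,2$. The $f_k$ are bounded, $\langle\phi,f_0\rangle\to0$ and $\langle\phi,f_2\rangle\to i$. Let $W_k=c_k\phi+\eta_k$ with $\eta_k\perp\phi$. Pairing with $\eta_k$ and with $\phi$ gives
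\begin{gather*}
(\gamma-\|b\|_\infty)\|\eta_k\|\le\beta\|f_k\|+|c_k|\,\|b\|_\infty,\\
(ik\nu/\beta+z^k)c_k=\langle\phi,f_k\rangle-z^k\langle p\phi^2,\eta_k\rangle .
\end{gather*}
The first relation shows that $\|\eta_k\|=o(1+|c_k|)$. In the second, the coefficient of $c_k$ tends to $1$ for $k=0$ and to $2i-1$ for $k=2$. So $\|\eta_k\|\to0$, $c_0\to0$ and $c_2\to i/(2i-1)$. Since $\int_\Om p\phi^3d\rho=1$, we obtain $\Gamma\to(i-1)i/(2i-1)=(-1+3i)/5$.
\end{proof}

\begin{theorem}\label{forward}
If $\tilde\la^*$ is close enough to $\la_*$, then for every $\la\in(\la_*,\tilde\la^*]$ and every $n\ge0$ the Hopf bifurcation at $\tau_n$ is forward. The periodic solutions that bifurcate at $\tau_0$ are orbitally asymptotically stable.
\end{theorem}

\begin{proof}
By \eqref{key} and \eqref{est}, $|D_n/\theta_n-(i+1/\theta_n)|\le\delta$. Also $\theta_n>1$. So, uniformly in $n$ as $\la\downarrow\la_*$,
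\[
\frac{\re(\Gamma\overline{D_n})}{\theta_n}=\frac15\Big(3-\frac1{\theta_n}\Big)+o(1)\ge\frac25+o(1).
\]
Lemma~\ref{dir} and Theorem~\ref{roots} give $\sigma_n>0$. Since $\cA_{\tau_0}$ has no eigenvalue with positive real part, the stability follows from (H).
\end{proof}

\begin{remark}
The asymptotics of $\tau_n$ in \cite{CLW} also follow. Every uniform limit point of $\phi$ is a nonnegative normalized null function of $-\cL-\la_*m$, so $\phi\to\phi_*$. Dividing \eqref{test} by $\|u_\la\|$ gives $\beta\int_\Om p\phi^2\phi_*d\rho=(\la-\la_*)\int_\Om m\phi\phi_*d\rho$. Hence $\nu/(\la-\la_*)\to\int_\Om m\phi_*^2d\rho$, while $\theta_0\to\pi/2$.
\end{remark}

\section{No-flux boundary condition}

The no-flux condition $d\,\partial_{\mathbf n}u-au\,\partial_{\mathbf n}m=0$ for \eqref{orig} leads to
\begin{equation}\label{neu}
\begin{cases}
v_t=\cL v+\la v\,[m(x)-e^{\alpha m(x)}v(x,t-\tau)],&x\in\Om,\ t>0,\\
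\partial_{\mathbf n}v=0,&x\in\partial\Om,\ t>0.
\end{cases}
\end{equation}
We keep $\mathbf{(A_1)}$, take $X=\{v\in H^2(\Om):\partial_{\mathbf n}v=0\}$, and replace $C_0(\overline\Om)$ by $C(\overline\Om)$. Then $\cL$ is again self-adjoint with compact resolvent. The proofs of Theorems~\ref{main} and~\ref{forward} apply unchanged, once the conclusion of Lemma~\ref{small} is known.

\subsection{Case I}

Suppose that $\int_\Om me^{\alpha m}dx<0$. The Neumann problem $-\cL v=\la mv$ then has a positive principal eigenvalue $\la_*$, and \eqref{neu} has a unique positive steady state for each $\la>\la_*$ \cite{BC,CL}. The proof of Lemma~\ref{small} holds word for word, and we obtain the following.

\begin{theorem}
Assume $\mathbf{(A_1)}$ and $\int_\Om me^{\alpha m}dx<0$. Then Theorems~\ref{main} and~\ref{forward} hold for \eqref{neu}.
\end{theorem}

\subsection{Case II}

Suppose that $\int_\Om me^{\alpha m}dx\ge0$, and put $\la_*=0$. For every $\la>0$ the lowest eigenvalue of $-\cL-\la m$ is negative. Indeed, the Rayleigh quotient of a constant is nonpositive, and a constant is not a null function. So \eqref{neu} has a unique positive steady state for every $\la>0$ \cite{CC,CL}. Let $\gamma_0$ be the least positive Neumann eigenvalue of $-\cL$, and let $K=\max(e^{\alpha m})\max(me^{-\alpha m})$.

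\begin{theorem}
Assume $\mathbf{(A_1)}$ and $\int_\Om me^{\alpha m}dx\ge0$. Then statements (i)--(iii) of Theorem~\ref{main} hold for \eqref{neu} whenever
\[
0<\la\le\frac{\gamma_0}{12K+\max m}.
\]
The conclusions of Theorem~\ref{forward} hold for all sufficiently small $\la>0$.
\end{theorem}

\begin{proof}
The bound $u_\la\le M$ from the proof of Lemma~\ref{small} gives $\|b\|_\infty\le\la K$. By the min-max principle, $\gamma\ge\gamma_0-\la\max m$, and $\gamma\to\gamma_0$ as $\la\to0$. So $12\|b\|_\infty\le\gamma$ in the stated range, and the conclusion of Lemma~\ref{small} holds.
\end{proof}

In \cite{CLW}, Case II is treated for small $\la$ and $\int_\Om me^{\alpha m}dx>0$, without the direction of the bifurcation.

\end{document}
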